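\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\cl}{cl}
\newcommand{\DB}{\mathrm{Dibond}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{CO}[theorem]{Corollary}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{RE}[theorem]{Remark}
\newtheorem{QU}[theorem]{Question}
\newtheorem{DE}[theorem]{Definition}
\newcounter{claimnb}[theorem]
\newtheorem{claim}[claimnb]{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\title{On even dibonds and odd dijoins in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{dibond} of a digraph is an inclusionwise minimal directed cut, and an \emph{odd dijoin} is a set of arcs that meets every dibond an odd number of times. Heuer, Steiner and Wiederrecht asked whether a dibond of even size can be detected in polynomial time. This is the dual of the even directed cycle problem, for which Robertson, Seymour and Thomas, and McCuaig, found polynomial algorithms. We show that the answer is no, unless $\mathrm{P}=\mathrm{NP}$:
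\begin{itemize}
\item[(i)] Deciding whether a digraph has an even dibond is NP-complete.
\item[(ii)] Deciding whether a digraph has an odd dijoin is coNP-complete.
\item[(iii)] For fixed $q\geq 2$ and $0\leq r<q$, deciding whether some dibond has size $r$ modulo $q$ is NP-complete, except in the polynomial case $(q,r)=(2,1)$.
\end{itemize}
Hence the even directed circuit problem is NP-complete for oriented regular matroids. We also give a polynomial algorithm for the even dibond problem when the number of source components is bounded. The degree of the polynomial must depend on the bound, unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{abstract}

\noindent{\bf Keywords:} dibond, odd dijoin, even directed cycle, oriented matroid, discrepancy, NP-completeness

\section{Introduction}

Let $D=(V,A)$ be a weakly connected, loopless digraph, possibly with parallel arcs. If no arc enters a set $U$ with $\emptyset\neq U\subsetneq V$, then $\delta^+(U)$ is a \emph{dicut}, and $U$ is its \emph{shore}. A dicut that contains no other dicut is a \emph{dibond}. A set $J\subseteq A$ is an \emph{odd dijoin} if $|J\cap B|$ is odd for every dibond $B$. Thus $D$ has no dibond of even size precisely when $A$ itself is an odd dijoin.

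Dibonds are the matroid duals of directed cycles. Whether an even directed cycle can be detected in polynomial time was a well-known open problem, equivalent to P\'olya's permanent problem~\cite{VY}. It was settled affirmatively by Robertson, Seymour and Thomas~\cite{RST} and by McCuaig~\cite{McCuaig}. Heuer, Steiner and Wiederrecht~\cite{HSW} extended the problem to oriented regular matroids, and left the dual case open.

\begin{QU}[\cite{HSW}]\label{main}
Can one decide in polynomial time whether a digraph has a dibond of even size? Equivalently, can the digraphs with an odd dijoin be recognized in polynomial time?
\end{QU}

We answer Question~\ref{main} in the negative, assuming $\mathrm{P}\neq\mathrm{NP}$.

\subsection{Highlights}

\begin{DE}
For fixed integers $q\geq 2$ and $0\leq r<q$, the problem $\DB(q,r)$ asks whether a given digraph has a dibond $B$ with $|B|\equiv r\pmod q$.
\end{DE}

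We call a digraph \emph{bipartite} if each of its vertices is a source or a sink.

\paragraph{Principal results.}
\begin{enumerate}
\item[{\bf P1}] $\DB(2,0)$ is NP-complete, even for bipartite digraphs with all degrees odd.
\item[{\bf P2}] Deciding whether an odd dijoin exists is coNP-complete, even for bipartite digraphs without parallel arcs.
\item[{\bf P3}] For oriented matroids given by totally unimodular matrices, deciding whether there is an even directed circuit is NP-complete, and recognizing the non-even ones is coNP-complete.
\item[{\bf P4}] $\DB(q,r)$ is NP-complete for every $(q,r)\neq(2,1)$.
\end{enumerate}

\paragraph{The boundary.} The exception in {\bf P4} is needed, as $\DB(2,1)$ is easy (Theorem~\ref{odd}). If we drop bipartiteness and the degree condition, then {\bf P1} and {\bf P4} also hold without parallel arcs (Remark~\ref{subdivide}).

\subsection{The approach, and digraphs with few sources}

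\paragraph{Degrees first, arcs later.} We start from the idea behind the work of Abdi, Cornu\'ejols and Zlatin~\cite{ACZ} on Woodall's Conjecture. The number of arcs that a set $J$ has in a dicut depends only on the net degrees of $J$ at the vertices. In a nearly regular bipartite digraph, it is therefore governed by the \emph{discrepancy} of the shore, which counts sinks against sources. So one may first choose the degrees by reasoning about vertex sets, and find arcs with those degrees afterwards.

We use this idea modulo $q$. If all degrees in a bipartite digraph are $1$ modulo $q$, then the residue of a dicut is minus the discrepancy of its shore. Such degrees can be obtained by adding parallel arcs, subject to a single congruence. What remains is to control the discrepancy of the shores of the dibonds.

\paragraph{Two rings.} From a Boolean formula we build a ring of sources and a ring of sinks. A proper segment of either ring has $1$ modulo $q$ vertices, whereas a whole ring has $0$ modulo $q$ vertices. Both sides of a dibond are connected, and this will force the discrepancy to be $-1$ modulo $q$, unless each side contains a whole ring. That can happen if and only if the formula is satisfiable.

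\paragraph{Secondary results.} A \emph{source component} is a strongly connected component that no arc enters. The same idea gives the following.
\begin{enumerate}
\item[{\bf S1}] If $D$ has $k$ source components, then $\DB(2,0)$ can be solved in time $O(|V|^{k+2}|A|)$.
\item[{\bf S2}] $\DB(2,0)$ is W[1]-hard when parameterized by the number of source components.
\end{enumerate}

\subsection{Background}

Seymour and Thomassen~\cite{ST} characterized, by forbidden substructures, the digraphs having an arc set that meets every directed cycle an odd number of times. Heuer, Steiner and Wiederrecht~\cite{HSW} call an oriented regular matroid \emph{non-even} if some set of elements meets every directed circuit an odd number of times. They proved that recognizing these matroids is polynomially equivalent to detecting an even directed circuit. They also characterized the digraphs with an odd dijoin by an infinite family of forbidden cut minors. Theirs is the closest earlier work, and to our knowledge no hardness result for Question~\ref{main} was known. For planar digraphs the problem is polynomial, by planar duality and a theorem of Thomassen~\cite{Thomassen}.

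Other parity questions about dicuts are tractable. For instance, Liu and Silina~\cite{LS} find in polynomial time a strongly connected orientation with an odd number of red arcs, if there is one.

Besides~\cite{ACZ}, two earlier ideas enter our proofs. The selection problem behind Remark~\ref{selection} is a form of job interval selection, see Spieksma~\cite{Spieksma}. The passage from two prescribed arcs to a nonzero residue in \S\ref{sec:residue} follows the argument of Arkin, Papadimitriou and Yannakakis~\cite{APY} for directed cycles.

\subsection{Two examples}

Let $\vec K_{m,n}$ have $m\geq 2$ sources, $n\geq 2$ sinks, and an arc from each source to each sink. Its dibonds are the sets $\delta(v)$, $v\in V$.

\paragraph{About {\bf P1}.} Two sources of $\vec K_{3,3}$ form the shore of a dicut of size $6$, yet every dibond has size $3$. So an even dicut does not guarantee an even dibond.

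\paragraph{About {\bf P2}.} An odd dijoin of $\vec K_{m,n}$ has odd degree at every vertex, so there is none when $m+n$ is odd. These are the obstructions found in~\cite{HSW}.

\subsection{Outline}

\begin{enumerate}
\item[Stage 0] In \S\ref{sec:degrees} we express residues of dicuts through degrees, and show how to prescribe the degrees.
\item[Stage 1] In \S\ref{sec:rings} we build two digraphs from a formula and describe their dibonds.
\item[Stage 2] In \S\ref{sec:zero} we prove {\bf P1}--{\bf P3}, and in \S\ref{sec:residue} we prove {\bf P4}.
\item[Stage 3] In \S\ref{sec:sources} we prove {\bf S1} and {\bf S2}.
\end{enumerate}
We end with open questions in \S\ref{sec:future}.

\subsection{Notation}

We write $[n]:=\{1,\ldots,n\}$, and $b(X):=\sum_{x\in X}b_x$ for a vector $b$. The words \emph{connected}, \emph{component}, \emph{neighbor} and \emph{degree} refer to the underlying undirected graph. All input digraphs are connected.

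\begin{RE}\label{bond}
A dicut $\delta^+(U)$ is a dibond if and only if $D[U]$ and $D[V-U]$ are both connected. Every dicut is a disjoint union of dibonds.
\end{RE}
\begin{proof}
If one side is disconnected, then its components split the dicut into smaller dicuts. If both sides are connected, then the cut contains no other nonempty cut. The second statement follows by induction.
\end{proof}

\begin{RE}\label{subdivide}
Replacing an arc by a directed path of length two does not change the set of sizes of the dibonds.
\end{RE}
\begin{proof}
A dicut contains at most one of the two new arcs. The dibonds that avoid a new arc are the dibonds of the digraph obtained by contracting it, and this is the original digraph.
\end{proof}

\section{Degrees and discrepancy modulo $q$}\label{sec:degrees}

\begin{DE}
For $w\in\mathbb{Z}^A$ and $v\in V$, let $\partial w(v):=w(\delta^+(v))-w(\delta^-(v))$. If $w$ is positive, then $D^w$ is obtained from $D$ by replacing each arc $a$ by $w_a$ parallel copies.
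\end{DE}

The dibonds of $D^w$ and of $D$ have the same shores, and the one with shore $U$ has size $w(\delta_D^+(U))$ in $D^w$. The next identity is the one exploited in~\cite[\S3.2]{ACZ}.

\begin{LE}\label{identity}
If $\delta^-(U)=\emptyset$, then $w(\delta^+(U))=\sum_{v\in U}\partial w(v)$ for all $w\in\mathbb{Z}^A$. In particular, $|\delta^+(U)|\equiv\sum_{v\in U}\deg(v)\pmod 2$.
\end{LE}
\begin{proof}
An arc with both ends in $U$ contributes $0$ to the sum, and no arc enters $U$.
\end{proof}

\begin{LE}\label{realize}
Let $q\geq 2$, and let $b\in\mathbb{Z}^V$ satisfy $b(V)\equiv 0\pmod q$. Then one can find in polynomial time a vector $w\in[q]^A$ with $\partial w\equiv b\pmod q$. It satisfies $w(\delta^+(U))\equiv b(U)\pmod q$ for every dicut $\delta^+(U)$.
\end{LE}
\begin{proof}
Take a rooted spanning tree, and give weight $q$ to the arcs outside it. Treat the non-root vertices $v$ in order of decreasing depth, choosing the weight of the arc between $v$ and its parent so that $\partial w(v)\equiv b_v$. The entries of $\partial w$ sum to $0$, and $b(V)\equiv 0$, so the congruence also holds at the root. The last statement follows from Lemma~\ref{identity}.
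\end{proof}

\begin{DE}[\cite{ACZ}]
If $U$ is a vertex set of a bipartite digraph, consisting of $\alpha$ sinks and $\beta$ sources, then its \emph{discrepancy} is $\disc(U):=\alpha-\beta$.
\end{DE}

\section{The two-ring construction}\label{sec:rings}

Throughout this section, $q\geq 2$ is a fixed integer.

\subsection{Formulas and conflicts}

\begin{theorem}[Tovey~\cite{Tovey}]\label{sat}
Satisfiability is NP-complete for formulas in conjunctive normal form in which every variable occurs at most three times.
\end{theorem}

Fix such a formula $\Phi$. Let $O$ be the set of occurrences of literals in $\Phi$. We view the clauses $C_1,\ldots,C_m$ as a partition of $O$. A \emph{conflict} is a pair consisting of a positive and a negative occurrence of the same variable.

\begin{RE}\label{selection}
$\Phi$ is satisfiable if and only if some $Z\subseteq O$ meets every clause and contains no conflict.
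\end{RE}

Each variable gives rise to at most two conflicts. List the conflicts as $K_1,\ldots,K_n$, variable by variable. Then
\begin{equation}\label{local}\tag{$\star$}
K_j\cap K_{j'}\neq\emptyset\quad\Longrightarrow\quad |j-j'|\leq 1.
\end{equation}
By adding three clauses of the form $y\vee\neg y$ on new variables, we may assume that $m,n\geq 3$.

\subsection{The open and the closed digraph}

\begin{DE}\label{construction}
The \emph{open digraph} of $\Phi$ has the following vertices:
\begin{itemize}
\item sources: vertices $s_0,\ldots,s_n$, a set $P_j$ of size $q-1$ for each $j\in[n]$, and a set $L_o$ of size $q$ for each $o\in O$;
\item sinks: vertices $t_0,\ldots,t_m$, a set $R_i$ of size $q-1$ for each $i\in[m]$, and a set $M_{j,o}$ of size $q$ for each $j\in[n]$ and $o\in K_j$.
\end{itemize}
Let
\[
S_j:=\{s_{j-1},s_j\}\cup P_j,\qquad T_i:=\{t_{i-1},t_i\}\cup R_i,\qquad S:=\bigcup_{j\in[n]}S_j,\qquad T:=\bigcup_{i\in[m]}T_i.
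\]
There is one arc
\begin{itemize}
\item from each vertex of $S$ to each vertex of $T$,
\item from each vertex of $L_o$ to each vertex of $T_i$, whenever $o\in C_i$, and
\item from each vertex of $S_j\cup L_o$ to each vertex of $M_{j,o}$, whenever $o\in K_j$.
\end{itemize}
The \emph{closed digraph} of $\Phi$ is defined in the same way, except that $s_0=s_n$ and $t_0=t_m$.
\end{DE}

Both digraphs are bipartite, have no parallel arcs, and can be built in polynomial time. In the closed digraph, $S$ and $T$ are the two rings. We call the sets $L_o$ and $M_{j,o}$ \emph{bundles}. Each bundle has $q$ vertices, all with the same neighbors.

\begin{RE}\label{stars}
Both digraphs are connected, and $\delta(v)$ is a dibond for every vertex $v$.
\end{RE}
\begin{proof}
The set $S\cup T$ induces a complete bipartite graph with at least two vertices on each side, and every other vertex has at least two neighbors in $S\cup T$. So the digraph is connected, and stays so after any vertex is deleted. Now apply Remark~\ref{bond}.
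\end{proof}

Two indices in $[n]$ are \emph{consecutive} if they differ by one. In the closed digraph, $1$ and $n$ also count as consecutive. This relation turns $[n]$ into a path or a cycle, and an \emph{interval} is a nonempty set that induces a connected subgraph of it. We use the same terms for $[m]$.

\subsection{The dibonds}

In this subsection, $D=(V,A)$ is either the open or the closed digraph of $\Phi$.

\begin{LE}\label{structure}
Let $\delta^+(U)$ be a dibond, let $W:=V-U$, and suppose that $|U|,|W|\geq 2$. Then:
\begin{enumerate}[(1)]
\item every bundle is contained in $U$ or in $W$;
\item $T\subseteq W$ or $S\subseteq U$;
\item if $T\subseteq W$, then $I:=\{j\in[n]:M_{j,o}\subseteq U\text{ for some }o\in K_j\}$ is an interval, and $U\cap S=\bigcup_{j\in I}S_j$;
\item if $S\subseteq U$, then $I':=\{i\in[m]:L_o\subseteq W\text{ for some }o\in C_i\}$ is an interval, and $W\cap T=\bigcup_{i\in I'}T_i$.
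\end{enumerate}
\end{LE}
\begin{proof}
No arc enters $U$. Hence a sink in $U$ has all its neighbors in $U$, and a source in $W$ has all its neighbors in $W$. By Remark~\ref{bond}, $D[U]$ and $D[W]$ are connected. In particular, neither has an isolated vertex.

{\bf (1)} Suppose a bundle has vertices $x\in U$ and $x'\in W$. If they are sources, then their common neighbors all lie in $W$, so $x$ is isolated in $D[U]$. If they are sinks, then their common neighbors all lie in $U$, so $x'$ is isolated in $D[W]$. Both cases are impossible.

{\bf (2)} If some vertex of $T$ lies in $U$, then so do its neighbors, which include all of $S$.

{\bf (3)} Every sink in $U$ belongs to a bundle $M_{j,o}\subseteq U$, and there is such a sink because $D[U]$ has an arc. The sources in $U$ are exactly the neighbors of these sinks. This gives $I\neq\emptyset$ and the formula for $U\cap S$.

If $M_{j,o}$ and $M_{j',o'}$ have a common neighbor, then $S_j\cap S_{j'}\neq\emptyset$ or $o=o'$. In either case $j$ and $j'$ are equal or consecutive, where the second case uses~\eqref{local}. As $D[U]$ is connected, any two of its sinks are linked by a sequence of its sinks in which successive terms have a common neighbor. Therefore $I$ is an interval.

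{\bf (4)} Every source in $W$ belongs to a bundle $L_o\subseteq W$, and there is such a source. The sinks in $W$ are exactly the neighbors of these sources. This gives $I'\neq\emptyset$ and the formula for $W\cap T$.

Let $o\in C_i$ and $o'\in C_{i'}$ be distinct occurrences. A sink outside $T$ is adjacent to only one of the bundles of sources, so a common neighbor of $L_o$ and $L_{o'}$ lies in $T_i\cap T_{i'}$. If there is one, then $i$ and $i'$ are equal or consecutive. As $D[W]$ is connected, $I'$ is an interval.
\end{proof}

\begin{DE}
A dibond $\delta^+(U)$ is \emph{separating} if $S\subseteq U$ and $T\cap U=\emptyset$.
\end{DE}

\begin{LE}\label{separating}
$D$ has a separating dibond if and only if $\Phi$ is satisfiable.
\end{LE}
\begin{proof}
$(\Rightarrow)$ Let $\delta^+(U)$ be separating, and let $W:=V-U$. Both (3) and (4) of Lemma~\ref{structure} apply. Each $P_j$ is nonempty and is disjoint from $S_{j'}$ for $j'\neq j$, so $S\subseteq U$ forces $I=[n]$. In the same way, the sets $R_i$ force $I'=[m]$.

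Let $Z:=\{o\in O:L_o\subseteq W\}$. Then $Z$ meets every clause, since $I'=[m]$. For each $j\in[n]$ there is an $o\in K_j$ with $M_{j,o}\subseteq U$. For this $o$ we have $L_o\subseteq U$, so $K_j\not\subseteq Z$. By Remark~\ref{selection}, $\Phi$ is satisfiable.

$(\Leftarrow)$ Choose $Z$ as in Remark~\ref{selection} and inclusionwise maximal, so that every $o\notin Z$ lies in a conflict. For $o\in O$, let $N_o:=L_o\cup\bigcup_{j:\,o\in K_j}M_{j,o}$, and put
\[
U:=S\cup\bigcup_{o\in O-Z}N_o,\qquad W:=T\cup\bigcup_{o\in Z}N_o.
\]
These sets partition $V$. A sink in $U$ lies in some $M_{j,o}$ with $o\notin Z$, and its set of neighbors $S_j\cup L_o$ is contained in $U$. Hence $\delta^+(U)$ is a dicut.

For each $j$, some $o\in K_j$ is not in $Z$, and the bundle $M_{j,o}\subseteq U$ is adjacent to all of $S_j$. As consecutive sets $S_j$ intersect, $S$ lies in one component of $D[U]$. For $o\notin Z$, this component contains every bundle $M_{j,o}$. There is at least one such bundle, so the component also contains $L_o$. Thus $D[U]$ is connected.

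For each $i$, some $o\in C_i$ is in $Z$, and the bundle $L_o\subseteq W$ is adjacent to all of $T_i$. So $T$ lies in one component of $D[W]$. For $o\in Z$, this component contains $L_o$, and hence all of $N_o$. Thus $D[W]$ is connected, and $\delta^+(U)$ is a separating dibond.
\end{proof}

\section{$\DB(q,0)$ is NP-complete.}\label{sec:zero}

Here we prove {\bf P1}--{\bf P3}. Throughout the section, $D=(V,A)$ is the closed digraph of $\Phi$, and congruences are modulo $q$.

\subsection{The discrepancy of a shore}

\begin{LE}\label{disc}
We have $\disc(V)\equiv 0$. For every dibond $\delta^+(U)$,
\[
\disc(U)\equiv\begin{cases}0&\text{if $\delta^+(U)$ is separating,}\\-1&\text{otherwise.}\end{cases}
\]
\end{LE}
\begin{proof}
We have $|S|=qn$ and $|T|=qm$, and every bundle has $q$ vertices. Hence $\disc(V)\equiv 0$. Writing $W:=V-U$, we get $\disc(U)\equiv-\disc(W)$.

If $|U|=1$, then $U$ is a single source, and if $|W|=1$, then $W$ is a single sink. In both cases the dibond is not separating and $\disc(U)\equiv-1$. So we may assume that Lemma~\ref{structure} applies. By (1), the bundles contribute $0$ modulo $q$ to each side. By (2), there are three cases.
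\begin{enumerate}
\item[Case 1:] $S\subseteq U$ and $T\subseteq W$. The dibond is separating, and $\disc(U)\equiv-|S|\equiv 0$.
\item[Case 2:] $T\subseteq W$ and $S\not\subseteq U$. By (3), $U\cap S=\bigcup_{j\in I}S_j$ for an interval $I\neq[n]$. This union consists of $|I|+1$ vertices $s_j$ and $|I|$ sets $P_j$, so it has size $q|I|+1$. Hence $\disc(U)\equiv-|U\cap S|\equiv-1$.
\item[Case 3:] $S\subseteq U$ and $T\not\subseteq W$. By (4) and the same count, $|W\cap T|=q|I'|+1$. Hence $\disc(W)\equiv 1$, and $\disc(U)\equiv-1$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Even dibonds and odd dijoins}

\begin{theorem}\label{zero}
For every $q\geq 2$, $\DB(q,0)$ is NP-complete, even for bipartite digraphs in which every degree is $1$ modulo $q$.
\end{theorem}
\begin{proof}
By Remark~\ref{bond}, the shore of a suitable dibond can be verified in polynomial time, so every problem $\DB(q,r)$ is in NP.

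Let $b_v:=1$ for each source and $b_v:=-1$ for each sink of $D$, so that $b(U)=-\disc(U)$. By Lemma~\ref{disc} we have $b(V)\equiv 0$, and Lemma~\ref{realize} gives $w\in[q]^A$ with $\partial w\equiv b$. Every degree of the bipartite digraph $D^w$ is $1$ modulo $q$, and its dibond with shore $U$ has size congruent to $-\disc(U)$. By Lemma~\ref{disc}, this size is divisible by $q$ exactly when the dibond is separating. By Lemma~\ref{separating}, such a dibond exists exactly when $\Phi$ is satisfiable. The result follows from Theorem~\ref{sat}.
\end{proof}

The case $q=2$ is {\bf P1}.

\begin{theorem}\label{dijoin}
Deciding whether a digraph has an odd dijoin is coNP-complete, even for bipartite digraphs without parallel arcs.
\end{theorem}
\begin{proof}
Odd dijoins are the solutions over $GF(2)$ of the equations $x(B)=1$, one for each dibond $B$. If there is no solution, then some of these equations sum to $0=1$. They can be chosen linearly independent, so their number exceeds the number of arcs by at most one. This certificate shows that the problem is in coNP.

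Let $q=2$. We show that $D$ has an odd dijoin if and only if $\Phi$ is unsatisfiable.

Suppose $J$ is an odd dijoin. By Remark~\ref{stars}, $J$ has odd degree at every vertex. Lemma~\ref{identity}, applied to the incidence vector of $J$, gives $|J\cap\delta^+(U)|\equiv\disc(U)$ for every dicut. Hence the shore of every dibond has odd discrepancy. By Lemmas~\ref{disc} and~\ref{separating}, $\Phi$ is unsatisfiable.

Conversely, suppose $\Phi$ is unsatisfiable, and take $w\in\{1,2\}^A$ from the proof of Theorem~\ref{zero}. Every dibond of $D$ has odd weight, so $\{a\in A:w_a=1\}$ is an odd dijoin.
\end{proof}

\subsection{Oriented regular matroids}

A \emph{circuit} of a real matrix $N$ is an inclusionwise minimal support of a nonzero vector in $\ker N$. It is \emph{directed} if that vector can be chosen nonnegative.

\begin{CO}
Given a totally unimodular matrix, it is NP-complete to decide whether it has a directed circuit of even size, and coNP-complete to decide whether its oriented matroid is non-even. Both statements hold already for cographic matroids.
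\end{CO}
\begin{proof}
A directed circuit can be verified by Gaussian elimination, so membership in NP and coNP follows as above. Given a digraph, let the rows of $N$ be the signed incidence vectors of the fundamental cycles of a spanning tree. It is standard that $N$ is totally unimodular and that $\ker N$ is the cut space. The circuits of $N$ are thus the minimal nonempty cuts, signed by the directions of their arcs, and the directed circuits are the dibonds. Now apply Theorems~\ref{zero} and~\ref{dijoin}.
\end{proof}

\section{$\DB(q,r)$ is NP-complete unless $(q,r)=(2,1)$.}\label{sec:residue}

Here we prove {\bf P4}, using the open digraph.

\begin{LE}\label{two-arcs}
The open digraph of $\Phi$ has a dibond containing both $e:=(s_0,t_0)$ and $f:=(s_n,t_m)$ if and only if $\Phi$ is satisfiable.
\end{LE}
\begin{proof}
A separating dibond contains $e$ and $f$. By Lemma~\ref{separating}, it suffices to prove the converse. Let $\delta^+(U)$ be a dibond containing $e$ and $f$, and let $W:=V-U$. Then $s_0,s_n\in U$ and $t_0,t_m\in W$, so Lemma~\ref{structure} applies.

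If $T\subseteq W$, then the interval $I$ contains $1$ and $n$. As $[n]$ is now a path, $I=[n]$, and so $S\subseteq U$. If $S\subseteq U$, then likewise $I'=[m]$, and so $T\subseteq W$. One of the two inclusions holds by Lemma~\ref{structure}~(2), hence both do.
\end{proof}

\begin{theorem}
If $(q,r)\neq(2,1)$, then $\DB(q,r)$ is NP-complete, even for bipartite digraphs.
\end{theorem}
\begin{proof}
By Theorem~\ref{zero} we may assume that $r\neq 0$, and therefore $q\geq 3$. Pick $\alpha\in[q-1]-\{r\}$, and let $\beta\in[q-1]$ satisfy $\alpha+\beta\equiv r\pmod q$. Note that $\beta\neq r$.

Let $D$ be the open digraph of $\Phi$. Put $w_e:=\alpha$, $w_f:=\beta$, and $w_a:=q$ for every other arc $a$. A dibond of $D$ has weight $r$ modulo $q$ if it contains both $e$ and $f$, and has weight $0$, $\alpha$ or $\beta$ modulo $q$ otherwise. By Lemma~\ref{two-arcs}, $D^w$ is a yes-instance if and only if $\Phi$ is satisfiable.
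\end{proof}

The remaining case is known to be polynomial~\cite{HSW}. We include a short proof. Call a vertex set \emph{odd} or \emph{even} according to the parity of the sum of its degrees.

\begin{theorem}\label{odd}
A digraph has an odd dibond if and only if one of its strongly connected components is odd.
\end{theorem}
\begin{proof}
By Remark~\ref{bond} and Lemma~\ref{identity}, there is an odd dibond if and only if some dicut has an odd shore. A shore is a union of strongly connected components, which gives $(\Rightarrow)$. For $(\Leftarrow)$, let $C$ be an odd strongly connected component, and let $U$ be the set of vertices with a directed path to $C$. No arc enters $U$ or $U-C$, and one of these two sets is odd. An odd set is neither $\emptyset$ nor $V$, so it is a shore.
\end{proof}

\section{Digraphs with few source components}\label{sec:sources}

Here we prove {\bf S1} and {\bf S2}. Reversing all arcs gives the same results for sink components.

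\subsection{An algorithm}

For $X\subseteq V$, let $X^{\downarrow}$ be the set of vertices with a directed path, possibly trivial, to $X$. For $v\in V$, let $\mathcal{F}_v$ be the family of sets $U\subseteq V-\{v\}$ such that $\delta^-(U)=\emptyset$ and $D[V-U]$ is connected.

\begin{DE}
If $v\notin X^{\downarrow}$, then $\cl_v(X):=V-W$, where $W$ is the vertex set of the component of $D[V-X^{\downarrow}]$ that contains $v$.
\end{DE}

\begin{RE}\label{closure}
If some member of $\mathcal{F}_v$ contains $X$, then $\cl_v(X)$ is the unique minimal such member.
\end{RE}
\begin{proof}
Let $X\subseteq U\in\mathcal{F}_v$. Then $X^{\downarrow}\subseteq U$, so $v\notin X^{\downarrow}$, and the connected set $V-U$ lies in $W$. Hence $\cl_v(X)\subseteq U$. An arc leaving $W$ would enter $X^{\downarrow}$, which is impossible, so $\cl_v(X)\in\mathcal{F}_v$.
\end{proof}

\begin{theorem}\label{few}
Suppose $D$ has $k$ source components and has an even dibond. Then some even dibond has shore $\cl_v(X)$, where $v\in V$ and $|X|\leq k+1$. Consequently, $\DB(2,0)$ can be solved in time $O(|V|^{k+2}|A|)$.
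\end{theorem}
\begin{proof}
Choose an even dibond whose shore $U$ is inclusionwise minimal, and fix $v\in V-U$. Then $U\in\mathcal{F}_v$, and $U$ is even by Lemma~\ref{identity}.

\begin{claim}
There is a set $X_0\subseteq U$ with $1\leq|X_0|\leq k$ such that $D[X_0^{\downarrow}]$ is connected and contains every source component lying in $U$.
\end{claim}
\begin{cproof}
Start with any single vertex of $U$. Then $X_0^{\downarrow}$ is connected and contains a source component. Suppose it misses some source component in $U$. Let $Y$ be the set of vertices of $U$ reachable from $X_0^{\downarrow}$. Then $\emptyset\neq Y\neq U$, and no arc of $D[U]$ leaves $Y$. As $D[U]$ is connected, there is an arc $(u,y)$ with $u\in U-Y$ and $y\in Y$.

Add $y$ to $X_0$. The set $\{y\}^{\downarrow}$ meets the old set $X_0^{\downarrow}$, so connectivity is kept. It also contains a source component that reaches $u$, and this component is new because $u\notin Y$. The process therefore stops after at most $k-1$ additions.
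\end{cproof}

For $u\in U$, let $U_u:=\cl_v(X_0\cup\{u\})\subseteq U$. We want $U_u=U$ for some $u$. Suppose there is no such $u$.

\begin{claim}
Every set $U_u$ is odd.
\end{claim}
\begin{cproof}
No arc enters $U_u$, so each of its vertices is reached within $U_u$ from a source component. That component lies in $X_0^{\downarrow}\subseteq U_u$ by Claim~1. Hence $D[U_u]$ is connected. Since $U_u\in\mathcal{F}_v$, it is the shore of a dibond, and this dibond is odd by the minimality of $U$.
\end{cproof}

Partition $U$ into classes, placing $u$ and $u'$ together when $U_u=U_{u'}$. By Remark~\ref{closure}, $u'\in U_u$ implies $U_{u'}\subseteq U_u$. Thus $U_u$ is the union of the class of $u$ and of the classes of those $u'$ with $U_{u'}\subsetneq U_u$. The set $Q:=\cl_v(X_0)$ is itself a class, and it lies in every $U_u$. It equals $U_u$ for $u\in X_0$, so it is odd by Claim~2.

By Claim~2 and induction on $|U_u|$, the class of every $u\in U-Q$ is even. Hence $U$ is odd, a contradiction. This proves the first statement.

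The algorithm tries all $O(|V|^{k+2})$ pairs $(v,X)$. For each, it computes $\cl_v(X)$, if defined, and tests whether this is the shore of an even dibond. Each pair takes time $O(|A|)$.
\end{proof}

\subsection{The exponent cannot be made constant}

In the \emph{multicolored clique problem} we are given a graph $G$ whose vertex set is partitioned into stable sets $V_1,\ldots,V_k$, and we ask for a clique with one vertex in each. This problem is W[1]-hard with parameter $k$~\cite{FHRV}. We reduce from it, replacing each of the two rings by a power set.

\begin{theorem}\label{W1}
$\DB(2,0)$ is W[1]-hard for acyclic digraphs, parameterized by the number of sources.
\end{theorem}
\begin{proof}
We may assume that $k\geq 2$. Let $\Pi$ be the set of $2$-element subsets of $[k]$. For an edge $e$ between $V_i$ and $V_j$, let $\pi(e):=\{i,j\}$. The vertices of $D$ are
\begin{itemize}
\item the sources $S:=\{s_X:X\subseteq[k]\}$,
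\item the middle vertices $L:=\{\ell_e:e\in E(G)\}$,
\item the sinks $T:=\{t_Y:Y\subseteq\Pi\}$, and a set $M_x$ of two sinks for each $x\in V(G)$.
\end{itemize}
Let $S_j:=\{s_\emptyset\}\cup\{s_X:j\in X\}$ and $T_\pi:=\{t_\emptyset\}\cup\{t_Y:\pi\in Y\}$. Add all arcs
\begin{itemize}
\item from $S$ to $T$, from $s_\emptyset$ to $L$, and from each $\ell_e$ to $T_{\pi(e)}$,
\item from $S_j\cup\{\ell_e:e\text{ has an end in }V_j-\{x\}\}$ to $M_x$, for each $j\in[k]$ and $x\in V_j$.
\end{itemize}
The digraph $D$ is connected and acyclic, has $2^k$ sources, and can be built in time $2^{O(k^2)}|V(G)|^{O(1)}$. Since $|V-L|$ is even, Lemma~\ref{realize} gives $w\in\{1,2\}^A$ such that
\[
w(\delta^+(U))\equiv|U-L|\equiv|W-L|\pmod 2
\]
for every dicut $\delta^+(U)$, where $W:=V-U$.

\begin{claim}
If $D^w$ has an even dibond, then $G$ has a multicolored clique.
\end{claim}
\begin{cproof}
Let $U$ be its shore. A side with just one vertex would be a source or a sink, and would make the dibond odd. So $|U|,|W|\geq 2$. As in Lemma~\ref{structure}~(1) and~(2), each $M_x$ lies on one side, and $T\subseteq W$ or $S\subseteq U$. Let
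\[
I:=\{j\in[k]:M_x\subseteq U\text{ for some }x\in V_j\},\qquad I':=\{\pi(e):\ell_e\in W\}.
\]

Suppose $T\subseteq W$. Since $U$ contains a vertex that is not a source, $s_\emptyset\in U$. For $X\neq\emptyset$, the source $s_X$ lies in $U$ exactly when it has a neighbor there, that is, when $X\cap I\neq\emptyset$. Thus $|U\cap S|=1+2^k-2^{k-|I|}$. This number must be even, so $I=[k]$ and $S\subseteq U$.

Suppose $S\subseteq U$. Since $W$ contains a vertex that is not a sink, it meets $L$, and so $t_\emptyset\in W$. For $Y\neq\emptyset$, the sink $t_Y$ lies in $W$ exactly when $Y\cap I'\neq\emptyset$. Thus $|W\cap T|=1+2^{|\Pi|}-2^{|\Pi|-|I'|}$. This number must be even, so $I'=\Pi$ and $T\subseteq W$.

It follows that both inclusions hold, with $I=[k]$ and $I'=\Pi$. For each $j$, pick $x_j\in V_j$ with $M_{x_j}\subseteq U$. For each $\{i,j\}\in\Pi$, there is an edge $e$ between $V_i$ and $V_j$ with $\ell_e\in W$. No arc goes from $\ell_e$ to $M_{x_i}$ or $M_{x_j}$, so $e=x_ix_j$. Hence $x_1,\ldots,x_k$ form a clique.
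\end{cproof}

\begin{claim}
If $G$ has a multicolored clique $x_1,\ldots,x_k$, then $D^w$ has an even dibond.
\end{claim}
\begin{cproof}
Let $L'$ be the set of vertices $\ell_e$ for the edges $e$ of the clique, and let $U:=S\cup(L-L')\cup M_{x_1}\cup\cdots\cup M_{x_k}$. No arc enters $U$. In $D[U]$, every vertex outside $S$ is adjacent to $s_\emptyset$, and every other source is adjacent to some $M_{x_j}$. In $D[W]$, every vertex of $L'$ is adjacent to $t_\emptyset$, and every sink has a neighbor in $L'$. So $\delta^+(U)$ is a dibond. It is even because $|U-L|=2^k+2k$.
\end{cproof}

The two claims give the required parameterized reduction.
\end{proof}

\section{Further questions}\label{sec:future}

\subsection{Sparse digraphs}

Our reductions rely on the complete bipartite digraph from $S$ to $T$, whereas the planar case is polynomial.

\begin{QU}
Is $\DB(2,0)$ polynomial when the underlying graph excludes a fixed minor? What if it has bounded degree?
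\end{QU}

\subsection{Few sources and few sinks}

The digraphs in Theorem~\ref{W1} have few sources but many sinks.

\begin{QU}
Is $\DB(2,0)$ fixed-parameter tractable in the total number of source and sink components?
\end{QU}

{\small
\begin{thebibliography}{99}

\bibitem{ACZ} A.~Abdi, G.~Cornu\'ejols, and M.~Zlatin. On packing dijoins in digraphs and weighted digraphs. \emph{SIAM J. Discrete Math.} 37 (2023). arXiv:2202.00392.

\bibitem{APY} E.~M. Arkin, C.~H. Papadimitriou, and M.~Yannakakis. Modularity of cycles and paths in graphs. \emph{J. ACM} 38 (1991), 255--274.

\bibitem{FHRV} M.~R. Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette. On the parameterized complexity of multiple-interval graph problems. \emph{Theoret. Comput. Sci.} 410 (2009), 53--61.

\bibitem{HSW} K.~Heuer, R.~Steiner, and S.~Wiederrecht. Even circuits in oriented matroids. \emph{Combinatorial Theory} 2(1) (2022).

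\bibitem{LS} S.~Liu and O.~Silina. Lattice structure and efficient basis construction for strongly connected orientations. arXiv:2603.17424, 2026.

\bibitem{McCuaig} W.~McCuaig. P\'olya's permanent problem. \emph{Electron. J. Combin.} 11 (2004), R79.

\bibitem{RST} N.~Robertson, P.~D. Seymour, and R.~Thomas. Permanents, Pfaffian orientations, and even directed circuits. \emph{Ann. of Math.} 150 (1999), 929--975.

\bibitem{ST} P.~Seymour and C.~Thomassen. Characterization of even directed graphs. \emph{J. Combin. Theory Ser. B} 42 (1987), 36--45.

\bibitem{Spieksma} F.~C.~R. Spieksma. On the approximability of an interval scheduling problem. \emph{J. Scheduling} 2 (1999), 215--227.

\bibitem{Thomassen} C.~Thomassen. The even cycle problem for planar digraphs. \emph{J. Algorithms} 15 (1993), 61--75.

\bibitem{Tovey} C.~A. Tovey. A simplified NP-complete satisfiability problem. \emph{Discrete Appl. Math.} 8 (1984), 85--89.

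\bibitem{VY} V.~V. Vazirani and M.~Yannakakis. Pfaffian orientations, 0-1 permanents, and even cycles in directed graphs. \emph{Discrete Appl. Math.} 25 (1989), 179--190.

\end{thebibliography}
}

\end{document}
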